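\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathabx}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Isom}{Isom}
\newcommand{\bigset}{\mathrm{Big}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Euc}{\mathbb E}
\newcommand{\s}{\mathfrak S}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\neb}{\mathcal N}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\propnest}{\sqsubsetneq}
\newcommand{\trans}{\pitchfork}
\newenvironment{proofofclaim}
 {\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}}{\end{proof}}

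\title[Running medians and periodic quasiflats]{Running medians and the
hierarchical\\ flat torus theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the flat torus theorem of Azuelos and Hagen for
virtually abelian groups acting on hierarchically hyperbolic spaces, including
their description of the coarse minset and the uniformity of the constants. The
original proof builds an equivariant median model for the hull of two boundary
points and applies the CAT(0) flat torus theorem to it. We replace this by an
elementary smoothing operation: taking medians over a long sliding window turns
a suitable equivariant path into an equivariant hierarchy path. As a by-product,
the CAT(0) factor of the minset can be taken to be Euclidean.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Abelian groups of isometries of non-positively curved spaces tend to preserve
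flats. The model statement is the Flat Torus Theorem: a virtually $\Z^n$ group
acting properly and semisimply on a complete CAT(0) space acts cocompactly on a
convex copy of $\Euc^n$ \cite[Cor.~II.7.2]{BH}. For CAT(0) cube complexes with
the combinatorial metric, Haglund found axes for single isometries
\cite{Haglund}, and Woodhouse found invariant products of quasilines for
virtually abelian groups \cite{Woodhouse}.

Hierarchically hyperbolic spaces (HHSs) and groups (HHGs), due to Behrstock,
Hagen and Sisto \cite{BHS1,BHS2}, include mapping class groups and compact
special groups. Their analogues of combinatorial geodesics are the hierarchy
paths. A subset is \emph{existentially hierarchically quasiconvex} (EHQC) if any
two of its points are joined by some hierarchy path staying near it. Abbott,
Hagen, Petyt and Zalloum constructed quasi-axes of uniform quality for elements
of HHGs and asked about higher rank \cite{AHPZ}. Azuelos and Hagen gave the
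following answer.

\begin{thm}[\cite{AH}]\label{thm:intro}
Let $A$ be a virtually $\Z^n$ group acting properly and hierarchically
semisimply on an HHS $X$. Then $A$ preserves an EHQC subset of $X$ that is
equivariantly quasi-isometric to $\Euc^n$, for some proper cocompact action of
$A$ on $\Euc^n$. The constants depend only on the parameters of $X$.
\end{thm}

The hypotheses hold for every virtually $\Z^n$ subgroup of an HHG, by
\cite[Thm.~3.1]{DHScorr}. Theorem~\ref{thm:intro} is one of the five parts of
the main theorem of Azuelos and Hagen \cite[Thm.~6.1]{AH}, which also describes
a coarse minset $Y\times C\times\Euc^n$, with $Y$ injective and $C$ CAT(0).
Their proof adapts Durham's cubical models \cite{Durham} to build an equivariant
median space quasi-isometric to the hull of two points of the HHS boundary. It
then passes to Bowditch's CAT(0) metric on that space \cite{Bowditch16} and
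applies the Flat Torus Theorem.

We prove all five parts, as Theorem~\ref{thm:main} below, without any of these
steps. Instead of modelling the whole hull, we find a single invariant hierarchy
line in each of its factors. This gives a sharper picture, from which the five
parts follow mostly by linear algebra.

\begin{thm}\label{thm:intro-product}
Let $A$ and $X$ be as in Theorem~\ref{thm:intro}, with $n\ge1$. Then $A$ acts
isometrically on $\R^m$, permuting the coordinate directions, for some $m$ at
most the complexity of $X$, and there is a coarsely equivariant, quasimedian,
quasi-isometric embedding $\Phi\colon Y\times\R^m\to X$. Here $Y$ is an
injective coarse median space with the trivial action, and all constants depend
only on the parameters of $X$.
\end{thm}

Several things are retained from \cite{AH}. One is the splitting into a factor
with bounded orbits and factors with unbounded orbits, which goes back to
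\cite[Prop.~2.17]{HRSS}. Another is the construction of $Y$ from the theorems of
Haettel--Hoda--Petyt \cite{HHP} and Lang \cite{Lang}.
Proposition~\ref{prop:bounded}.\eqref{it:orbit-of-V}, and the use of coarse
surjectivity in the last part of Theorem~\ref{thm:main}, also follow \cite{AH}.
We prove each of these below.

The new ingredient is Proposition~\ref{prop:running}. Running medians are a
classical smoothing device in statistics \cite{Tukey}, and majority medians are
familiar in median graphs \cite{BB}. Checking coordinates two at a time is the
principle behind the Baker--Pixley theorem \cite{BP}. The closest precedent we
know in our setting is the use of barycentres of long orbit segments in
\cite[Sec.~2]{AHPZ}; the advantage of medians is that they can be computed in
each hyperbolic space separately.

\subsection{Sketch of the proof}
The orbits of $A$ are unbounded in finitely many pairwise orthogonal domains
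$U_1,\dots,U_m$. These determine a coarse product
$X_0\times X_1\times\dots\times X_m$ in $X$, and $A$ has bounded orbits in
$X_0$. The difficulty is to find, for $i\ge1$, a hierarchy line in $X_i$ that is
coarsely invariant under $\Stab_A(U_i)$, with constants independent of $A$.

Lang's fixed point theorem, applied in a space of Lipschitz maps, gives a path
$f\colon\R\to X_i$ that is uniformly Lipschitz and uniformly equivariant, in the
coarse sense. This path may backtrack, but only for less than some time $2N+1$,
over which we have no control. In each hyperbolic space, replace $f(t)$ by the
median of $f(t-N),\dots,f(t+N)$. When the window slides one step, the entry that
leaves is replaced by one that is further along, so the new path does not
backtrack. No error depends on $N$, because the median is $1$--Lipschitz for the
supremum norm. The same operation yields hierarchy paths in the coarse fixed set
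in $X_0$.

\subsection{Outline of the paper}
Section~\ref{sec:background} collects the results we quote and some short
lemmas. Running medians are treated in Section~\ref{sec:running} and bounded
orbits in Section~\ref{sec:bounded}. In Section~\ref{sec:subspaces} we build the
invariant lines and prove Theorem~\ref{thm:intro-product}. The full theorem is
stated and proved in Section~\ref{sec:main}.

\section{Background on hierarchically hyperbolic spaces}\label{sec:background}

\subsection{Parameters and actions}
Let $(X,\s)$ be an HHS as in \cite[Defn.~1.1]{BHS2}, with coarsely surjective
projections \cite[Rem.~1.3]{BHS2}. For a domain $V\in\s$, write
$x_V=\pi_V(x)\subseteq\C V$ and $d_V(x,y)=\diam(x_V\cup y_V)$. The
\emph{parameters} of $X$ are the complexity $\chi$, the uniqueness function, and
a number $E$ bounding all other constants in the definition. A set of pairwise
orthogonal domains has at most $\chi$ elements \cite[Lem.~2.1]{BHS2}.

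A quantity is \emph{uniform} if it is bounded in terms of the parameters and, in
a statement whose hypotheses involve a constant $c$, of $c$. We write $O(1)$ for
a uniform constant, and $u\approx v$ when $u$ and $v$ are uniformly close. By
the uniqueness axiom, $x\approx y$ as soon as $x_V\approx y_V$ for all $V$.

All actions are isometric, and actions on HHSs are by \emph{HHS automorphisms}.
This means that the group also acts on $\s$, preserving the three relations, and
by isometries $g\colon\C V\to\C gV$ respecting composition, with
$gx_V=(gx)_{gV}$ and $g\rho^V_W=\rho^{gV}_{gW}$ for $V\propnest W$ or
$V\trans W$. The action is \emph{hierarchically semisimple} if $g$ is loxodromic
on $\C V$ whenever $gV=V$ and $\langle g\rangle$ has unbounded orbits in $\C V$.
\emph{Proper} means metrically proper. A map $f$ is \emph{$c$--equivariant} if
$d(f(gx),gf(x))\le c$ for all $g$ and $x$.

\subsection{Standard tools}
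We use the following results.
\begin{enumerate}
\item[(H1)] \emph{Realisation} \cite[Thm.~3.1]{BHS2}. A tuple $(b_V)_{V\in\s}$,
with $b_V\in\C V$, is \emph{$c$--consistent} if
\begin{align*}
\min\{d_V(b_V,\rho^W_V),\ d_W(b_W,\rho^V_W)\}&\le c&&\text{for }V\trans W,\\
\min\{d_W(b_W,\rho^V_W),\ \diam(b_V\cup\rho^W_V(b_W))\}&\le c
&&\text{for }V\propnest W.
\end{align*}
In that case some $x\in X$ has $x_V\approx b_V$ for all $V$. Conversely, the
projections of a point are $E$--consistent, by an axiom.

\item[(H2)] \emph{Distance formula} \cite[Thm.~4.5]{BHS2}. For every
sufficiently large $\sigma$, the distance $d(x,y)$ agrees with the sum of those
$d_V(x,y)$ that are at least $\sigma$, up to multiplicative and additive errors
depending on $\sigma$.

\item[(H3)] \emph{Bounded geodesic image} (an axiom). If $V\propnest W$, then
$\rho^W_V$ sends any geodesic avoiding $\neb_E(\rho^V_W)$ to a set of diameter
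at most $E$. Hence $x_V\approx y_V$ if a geodesic from $x_W$ to $y_W$ avoids
$\neb_{10E}(\rho^V_W)$.

\item[(H4)] \emph{Coarse median} \cite[Thm.~7.3]{BHS2}. There is a coarse median
$\mu\colon X^3\to X$, in the sense of \cite{Bowditch13}, such that
$\mu(x,y,z)_V$ is a coarse centre of $x_V,y_V,z_V$ for all $V$.

\item[(H5)] \emph{Product regions} \cite[Constr.~5.10]{BHS2}. Given $U\in\s$ and
$x,y\in X$, some $z\in X$ has $z_V\approx x_V$ for $V\nest U$, and
$z_V\approx y_V$ for $V\perp U$, and $z_V\approx\rho^U_V$ for all other $V$.

\item[(H6)] \emph{Big sets} \cite[Lem.~6.6, Lem.~6.7]{DHS}. For an automorphism
$g$ and $x\in X$, let $\bigset(g)$ be the set of $V$ with
$\pi_V(\langle g\rangle x)$ unbounded. Its elements are pairwise orthogonal, and
$\sup_{V\notin\bigset(g)}\diam\pi_V(\langle g\rangle x)<\infty$.
\end{enumerate}
The constants in (H1)--(H5), and in Theorem~\ref{thm:HHP} below, depend on $X$
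only through its parameters. This is a feature of the published proofs that the
statements do not always record; the bookkeeping is written out in
\cite[Sec.~2, App.~A]{AH}.

Realisation can be tested on pairs of domains.

\begin{lem}\label{lem:pairs}
Let $b_V\in\C V$ for each $V\in\s$. Suppose that for all $V,W$ there is $x\in X$
with $x_V$ and $x_W$ within $c$ of $b_V$ and $b_W$ respectively. Then some
$z\in X$ has $z_V\approx b_V$ for all $V$.
\end{lem}

\begin{proof}
We check consistency for $V,W$. If $V\trans W$, it is inherited from $x$. If
$V\propnest W$ and $d_W(b_W,\rho^V_W)>c+10E$, then (H3) and consistency of $x$
give $\rho^W_V(b_W)\approx\rho^W_V(x_W)\approx x_V\approx b_V$. Now apply (H1).
\end{proof}

\subsection{Hierarchy paths and hulls}
A \emph{$p$--hierarchy path} is a $(p,p)$--quasigeodesic whose projections are
all unparametrised $(p,p)$--quasigeodesics. A set $S\subseteq X$ is
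\emph{$(p,q)$--EHQC} if any two of its points are joined by a $p$--hierarchy
path in $\neb_q(S)$. It is a \emph{$\lambda$--coarse median subalgebra} if
$\mu(S^3)\subseteq\neb_\lambda(S)$.

A \emph{rough geodesic} in $\C V$ is a $(1,20E)$--quasigeodesic. Any two
distinct points of $\C V\cup\partial\C V$ are joined by one
\cite[Rem.~2.16]{KB}. The \emph{hull} $H_\theta(S)$ consists of those $x$ such
that, for each $V$, the set $x_V$ is $\theta$--close to a rough geodesic with
endpoints in $\pi_V(S)$.

\begin{defn}
Let $I\subseteq\R$ be an interval. A map $f\colon I\to X$ is a \emph{$c$--path}
if $d(f(s),f(t))\le c$ whenever $|s-t|\le1$. It is \emph{$c$--monotone} if
\[
d_V(f(s),f(t))+d_V(f(t),f(u))\le d_V(f(s),f(u))+c
\]
for all $V\in\s$ and all $s\le t\le u$.
\end{defn}

The projections of a $c$--monotone $c$--path are uniform unparametrised
quasigeodesics. The next lemma, a variant of an argument in
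\cite[Sec.~4]{BHS2}, therefore reparametrises such a path as a uniform hierarchy
path.

\begin{lem}\label{lem:monotone}
Let $f\colon I\to X$ be a $c$--monotone $c$--path. Suppose that $I$ is compact,
or that $I=\R$ and $f$ is unbounded on both half-lines. Then there is an
increasing sequence $(t_k)$, cutting $I$ into pieces with uniformly bounded
images, such that $k\mapsto f(t_k)$ is a uniform quasigeodesic.
\end{lem}

\begin{proof}
Fix a uniform threshold $\sigma\ge1$ in (H2), and a uniform $R$ such that
$d(x,y)\ge R$ forces $d_V(x,y)\ge\sigma+2c$ for some $V$. Start from an endpoint
of $I$, or from $0$ in both directions if $I=\R$. Move in unit steps, and cut
whenever the distance in $X$ from the previous cut first reaches $R$. The pieces
have uniformly bounded images. To each piece $[t_k,t_{k+1}]$, except perhaps a
final one, assign a domain $V_k$ with
$d_{V_k}(f(t_k),f(t_{k+1}))\ge\sigma+2c$. If $V$ occurs $N\ge1$ times among
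$V_j,\dots,V_{l-1}$, then monotonicity gives
$d_V(f(t_j),f(t_l))\ge N(\sigma+2c)-2Nc=N\sigma$. So the sum in (H2) is at least
$l-j$.
\end{proof}

\subsection{Injective spaces}
A metric space $J$ is \emph{injective} if every $1$--Lipschitz map to $J$,
defined on a subset of a metric space, has a $1$--Lipschitz extension to the
whole space. Restricting to a net and rescaling gives the following consequence.
\begin{itemize}
\item[($*$)] A $(c,c)$--coarsely Lipschitz map from a subset of a metric space
to $J$ is close to the restriction of a Lipschitz map on the whole space, with
constants depending only on $c$.
\end{itemize}
Injective spaces are geodesic. The line $\R$ is injective, and so are finite
$\ell^\infty$--products of injective spaces and nonempty intersections of closed
balls in an injective space; see \cite{Lang}.

\begin{thm}[{\cite[Prop.~1.2]{Lang}}]\label{thm:Lang}
If a group acts on an injective space with bounded orbits, then its fixed set is
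nonempty and injective.
\end{thm}

\begin{thm}[{\cite[Thm.~A, Prop.~1.1]{HHP}}]\label{thm:HHP}
If $G$ acts on an HHS $X$, then $G$ acts on an injective space $J$ admitting an
equivariant uniform quasi-isometry $X\to J$.
\end{thm}

The injectivity of spaces of Lipschitz maps, used in the next proof, is a known
observation; compare \cite{KKM}.

\begin{lem}\label{lem:equivariant}
Let $G$ act on $\R$ and on an injective space $J$. Every $1$--Lipschitz,
coarsely equivariant map $f_0\colon\R\to J$ is at finite distance from a
$1$--Lipschitz equivariant map.
\end{lem}

\begin{proof}
Let $\mathcal F$ be the set of $1$--Lipschitz maps $\R\to J$ at finite distance
from $f_0$, with the supremum metric. A $1$--Lipschitz map $S\to\mathcal F$
gives a $1$--Lipschitz map $S\times\R\to J$ for the $\ell^1$ product metric, and
the latter extends over $S'\times\R$ for any $S'\supseteq S$. So $\mathcal F$ is
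injective. The action $(g\cdot f)(t)=gf(g^{-1}t)$ on $\mathcal F$ has bounded
orbits, so it has a fixed point by Theorem~\ref{thm:Lang}.
\end{proof}

\subsection{Quasilines and quasiflats}
We need two standard lemmas, versions of which also appear in \cite{AH}. We use
freely that a $(c,c)$--quasi-isometry of $\R$ is within $O(1)$ of a monotone
function.

\begin{lem}\label{lem:onto}
Every $(c,c)$--quasi-isometric embedding $\Euc^n\to\Euc^n$ is coarsely
surjective, with constant depending only on $c$ and $n$.
\end{lem}

\begin{proof}
Otherwise, after translating, there are such embeddings $f_k$ with
$r_k=d(0,f_k(\Euc^n))\to\infty$ and $|f_k(0)|\le r_k+1$. A subsequence of the
maps $x\mapsto f_k(r_kx)/r_k$ converges to a bilipschitz embedding missing $0$.
Its image is closed, and is open by invariance of domain, which is absurd.
\end{proof}

\begin{lem}\label{lem:average}
Let an amenable group $G$ act on a metric space $L$ admitting a
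$(c,c)$--quasi-isometry $\phi\colon L\to\R$. Then there is an action of $G$ on
$\R$ and an equivariant quasi-isometry $\ell\colon L\to\R$ with constants
depending only on $c$.
\end{lem}

\begin{proof}
Let $\epsilon\colon G\to\{\pm1\}$ record the action on the two ends of $L$. Fix
$x_0\in L$, and let $\ell(x)$ be the average of the bounded function
$g\mapsto\epsilon(g)(\phi(gx)-\phi(gx_0))$ under a right-invariant mean on $G$.
If $\phi(x)\ge\phi(y)$, then all the numbers
$\epsilon(g)(\phi(gx)-\phi(gy))$ lie between $d(x,y)/c'-c'$ and $c'd(x,y)+c'$,
where $c'$ depends only on $c$. Hence so does their average $\ell(x)-\ell(y)$,
and $\ell$ is a quasi-isometry by Lemma~\ref{lem:onto}. Invariance of the mean
gives $\ell(gx)-\ell(gy)=\epsilon(g)(\ell(x)-\ell(y))$. So
$g\cdot t=\epsilon(g)t+\ell(gx_0)$ defines an action making $\ell$ equivariant.
\end{proof}

\section{Running medians}\label{sec:running}

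This section shows how to remove backtracking from a path without losing its
symmetry.

\begin{defn}
A $c$--path $f\colon\R\to X$ is \emph{$c$--tame} if there exists $T$ such that
the following hold.
\begin{itemize}
\item For every domain $V$, with at most one exception, there is an interval
$I_V$ of length $T$ such that $\pi_Vf$ sends each component of $\R-I_V$ to a set
of diameter at most $c$.
\item If there is an exceptional domain $U$, then $\pi_Uf$ is a quasigeodesic.
\end{itemize}
No bound is imposed on $T$ or on the quasigeodesic constants. For $V\ne U$, the
\emph{ends} $f_V^-,f_V^+$ are points in the images of the left and right
components of $\R-I_V$. The ends $f_U^\pm\in\partial\C U$ are the endpoints of
$\pi_Uf$.
\end{defn}

\begin{prop}\label{prop:running}
Let $G$ act on $X$ and on $\R$, and let $f\colon\R\to X$ be $c$--tame and
$c$--equivariant. For each $V$, let $\gamma_V$ be a rough geodesic from $f_V^-$
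to $f_V^+$. Then there is an $O(1)$--monotone, $O(1)$--equivariant $O(1)$--path
$\hat f\colon\R\to X$ such that:
\begin{enumerate}
\item $\pi_V\hat f$ lies in a uniform neighbourhood of $\gamma_V$, for all $V$;
\item if there is an exceptional domain $U$, then $\pi_U\hat f$ is at finite
distance from $\pi_Uf$;
\item if $f$ is constant near $-\infty$ and near $+\infty$, then
$\hat f(t)\approx f(t)$ for all large $|t|$.
\end{enumerate}
\end{prop}

\begin{proof}
For $x\in X$, choose $h_V(x)\in\R$ so that $\gamma_V(h_V(x))$ is a coarse
closest point to $x_V$ on $\gamma_V$. The function $h_V$ is uniformly coarsely
Lipschitz. The projection of a point to a geodesic is a centre of the, possibly
ideal, triangle that they span. So, for fixed $x$ and $V$,
\begin{equation}\label{eq:gate}
\gamma_V(h_V(x))\approx\mu(f(-S),x,f(S))_V\quad\text{for all large }S.
\end{equation}

We can choose an integer $N$ such that, for all $V$,
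\begin{equation}\label{eq:forward}
h_Vf(t)\le h_Vf(t')+O(1)\quad\text{whenever }t'-t\ge2N+1.
\end{equation}
Indeed, suppose that $V\ne U$ and $t'-t>T$. Either $t$ is to the left of $I_V$,
and $h_Vf(t)$ is uniformly close to the least value of $h_V$, or $t'$ is to the
right of $I_V$, and $h_Vf(t')$ is uniformly close to the greatest. For $V=U$,
note that $h_Uf$ is a quasi-isometry of $\R$ preserving the ends.

Now define the running median, and the corresponding point of $\C V$, by
\[
M_V(t)=\med\big(h_Vf(t-N),\dots,h_Vf(t+N)\big),\qquad
b_V(t)=\gamma_V(M_V(t)),
\]
where $\med$ is the middle value of an odd list of real numbers. The median
commutes with isometries of $\R$, and
\begin{equation}\label{eq:med}
u_j\le u_j'+\varepsilon\ \text{ for all }j\quad\Longrightarrow\quad
\med(u_j)\le\med(u_j')+\varepsilon.
\end{equation}

\begin{claim}
For each $t$, there is $\hat f(t)\in X$ with $\hat f(t)_V\approx b_V(t)$ for all
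$V$.
\end{claim}

\begin{proofofclaim}
By Lemma~\ref{lem:pairs}, it is enough to treat two domains $V,W$. For
$|j|\le N$, put $v_j=h_Vf(t+j)$ and $w_j=h_Wf(t+j)$. By \eqref{eq:gate}, there
are points $z_j\in X$ with $(z_j)_V\approx\gamma_V(v_j)$ and
$(z_j)_W\approx\gamma_W(w_j)$. Let $v_i$ and $w_k$ be the medians of the two
lists. More than half of the indices $l$ satisfy $\med(v_i,v_k,v_l)=v_i$, and
more than half satisfy $\med(w_i,w_k,w_l)=w_k$. For an $l$ satisfying both, the
point $\mu(z_i,z_k,z_l)$ projects uniformly close to $b_V(t)$ and to $b_W(t)$.
\end{proofofclaim}

By \eqref{eq:med}, $M_V(t)\approx M_V(t')$ when $|t-t'|\le1$, so $\hat f$ is an
$O(1)$--path. Items (1)--(3) hold because $b_V(t)=\gamma_V(h_Vf(t+j))$ for some
$|j|\le N$.

\begin{claim}
The path $\hat f$ is $O(1)$--monotone.
\end{claim}

\begin{proofofclaim}
Since $\gamma_V$ is a rough geodesic, it suffices to show that
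$M_V(t)\le M_V(t')+O(1)$ for $t\le t'$, and we may assume that $t'-t\in\Z$. The
windows $\{t+j\}_{|j|\le N}$ and $\{t'+j\}_{|j|\le N}$ are then both complete
sets of representatives for $t+\Z$ modulo $2N+1$. Matching them by residue moves
each entry of the first forward by a non-negative multiple of $2N+1$. Apply
\eqref{eq:forward} to the entries that move, and then \eqref{eq:med}.
\end{proofofclaim}

\begin{claim}
The path $\hat f$ is $O(1)$--equivariant.
\end{claim}

\begin{proofofclaim}
Let $g\in G$. Since $gf(t)\approx f(gt)$, the rough geodesics $g\gamma_V$ and
$\gamma_{gV}$ have coarsely the same ends, possibly in the opposite order. So
they fellow travel uniformly, after reparametrising by an isometry $\tau$ of
$\R$, and $h_{gV}(gx)\approx\tau h_V(x)$ for all $x$. Also, $g$ maps the window
centred at $t$ onto the window centred at $gt$. By \eqref{eq:med},
$M_{gV}(gt)\approx\tau M_V(t)$. Thus $b_{gV}(gt)\approx gb_V(t)$ for all $V$,
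and $\hat f(gt)\approx g\hat f(t)$.
\end{proofofclaim}

This proves the proposition.
\end{proof}

\section{HHS actions with bounded orbits}\label{sec:bounded}

Our first application of running medians is to coarse fixed sets.

\begin{prop}\label{prop:bounded}
Let $G$ act on an HHS $X$ with bounded orbits. Then there is a nonempty
injective space $Y$ and a uniform quasi-isometric embedding
$\zeta\colon Y\to X$ whose image $Z$ has the following properties.
\begin{enumerate}
\item\label{it:fixed} Points of $Z$ have uniformly bounded orbits. A point whose
orbit has diameter $R$ is within $O(1)(R+1)$ of $Z$.
\item\label{it:subalgebra} $Z$ is an $O(1)$--coarse median subalgebra, and $Y$
is a coarse median space with uniform parameters.
\item\label{it:paths} Any two points of $Z$ are joined by an $O(1)$--monotone
$O(1)$--path in a uniform neighbourhood of $Z$.
\item\label{it:orbit-of-V} For each $V\in\s$, either $\pi_V(Z)$ is uniformly
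bounded or $|G\cdot V|\le\chi$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $J$ be as in Theorem~\ref{thm:HHP}. Let $Y\subseteq J$ be the fixed set of
$G$, which is nonempty and injective by Theorem~\ref{thm:Lang}, and let $\zeta$
be the restriction to $Y$ of a uniform quasi-inverse of $X\to J$. If $u\in J$
has an orbit of diameter $R$, then the intersection of the closed $R$--balls
about the points $gu$ is nonempty, bounded, invariant and injective, so it meets
$Y$. This gives \eqref{it:fixed}.

The map $\mu$ is uniformly coarsely Lipschitz and $O(1)$--equivariant, so points
of $\mu(Z^3)$ have uniformly bounded orbits and lie uniformly close to $Z$. We
transport $\mu$ to $Y$ using $\zeta$. The result is a coarse median: the finite
median algebra approximating a finite subset of $Z$ can be replaced by the
subalgebra generated by that subset, whose elements are iterated medians of
controlled depth and hence map close to $Z$. This proves \eqref{it:subalgebra}.

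For \eqref{it:paths}, take a geodesic in $Y$, extend it to $\R$ by constants,
and compose with $\zeta$. The resulting path $f$ is $O(1)$--tame, with no
exceptional domain, and is $O(1)$--equivariant for the trivial action on $\R$.
So every point of the path $\hat f$ from Proposition~\ref{prop:running} has a
uniformly bounded orbit, and lies uniformly close to $Z$. Restrict $\hat f$ to a
long interval and adjust the endpoints.

For \eqref{it:orbit-of-V}, distinct translates of $V$ are never nested, by
finite complexity. So if $|G\cdot V|>\chi$, then $gV\trans V$ for some $g$. Let
$z\in Z$. By consistency, $z_V\approx\rho^{gV}_V$ or
$z_{gV}\approx\rho^V_{gV}$. In the second case,
$z_V\approx(g^{-1}z)_V\approx\rho^{g^{-1}V}_V$. Thus $\pi_V(Z)$ is covered by
two uniformly bounded sets. It is also uniformly coarsely connected, since $Y$
is geodesic, so it is uniformly bounded.
\end{proof}

\section{Invariant lines and products}\label{sec:subspaces}

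From now on, $A$ is an infinite, finitely generated, virtually abelian group of
rank $n$, acting properly and hierarchically semisimply on $X$. Fix a basepoint
$o\in X$.

\subsection{The unbounded domains}

\begin{lem}\label{lem:big}
The domains to which $Ao$ has unbounded projection form an $A$--invariant,
pairwise orthogonal set $\{U_1,\dots,U_m\}$, with $1\le m\le\chi$. Each
$\pi_{U_i}(Ao)$ is at finite Hausdorff distance from a bi-infinite rough
geodesic $\gamma_{U_i}$. There exists $B<\infty$ such that
$\diam\pi_V(Ao)\le B$ for all other domains $V$.
\end{lem}

\begin{proof}
Let $a_1,\dots,a_n$ be a basis of a finite-index free abelian subgroup $A'$. By
(H6) and commutativity, $\mathfrak B=\bigcup_j\bigset(a_j)$ is finite and
$A'$--invariant. For $V\notin\mathfrak B$, the triangle inequality bounds
$d_V(o,a_1^{k_1}\cdots a_n^{k_n}o)$ by a sum of $n$ terms
$d_{V_j}(o,a_j^{k_j}o)$, with $V_j\in A'V$. By (H6), these are bounded
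independently of $V$ and the $k_j$. Since $Ao$ lies in a bounded neighbourhood
of $A'o$, this provides $B$. So $\mathfrak B$ is the set in the statement. It is
$A$--invariant, and is nonempty by properness and uniqueness.

Let $A''\le A'$ be the finite-index subgroup fixing every element of
$\mathfrak B$, and let $U\in\mathfrak B$. By semisimplicity, some power
$g\in A''$ of some $a_j$ is loxodromic on $\C U$. No $V\in\mathfrak B$ satisfies
$V\propnest U$ or $V\trans U$, since $g$ would then preserve the bounded set
$\rho^V_U$. Hence $\mathfrak B$ is pairwise orthogonal. Finally, $A''$ commutes
with $g$, so it fixes both fixed points of $g$ in $\partial\C U$. Its orbits are
therefore at finite Hausdorff distance from a rough geodesic joining them.
\end{proof}

Let $p_i^\pm\in\partial\C U_i$ be the endpoints of $\gamma_{U_i}$. These $2m$
points are permuted by $A$. Put
\[
\s_i=\{V:V\nest U_i\}\quad(1\le i\le m),\qquad
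\s_0=\{V:V\perp U_i\text{ for all }i\}.
\]
These sets are disjoint and closed under passing to nested domains. We extend
the notation $\gamma_V$ to every $V\notin\s_0$.
\begin{itemize}
\item Suppose $V\propnest U_i$. By (H3), $z_V$ is constant up to uniform error
among those $z\in X$ for which $z_{U_i}$ is near enough to $p_i^+$, and likewise
for $p_i^-$. Let $\gamma_V$ be a geodesic joining these two values. As $z$ can
be taken in $Ao$, its length is at most $B+O(1)$.
\item Suppose $V\notin\s_0\cup\dots\cup\s_m$. Then some $\rho^{U_i}_V$ is
defined, and we let $\gamma_V$ be one of its points. By partial realisation, the
choice of $i$ only matters up to uniform error.
\end{itemize}
In all cases, $a\gamma_V$ is uniformly Hausdorff close to $\gamma_{aV}$ for
$a\in A$.

\begin{defn}\label{defn:XA}
Fix a sufficiently large uniform constant $\kappa$. Let $X(A)$ be the set of
$x\in X$ such that $d_V(x,\gamma_V)\le\kappa$ for all $V\notin\s_0$, and
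$\diam\pi_V(Ax)\le\kappa$ for all $V\in\s_0$.
\end{defn}

\begin{remark}
Up to the choice of constants, this is the set $X(A)$ of \cite[Sec.~5]{AH}.
There the second condition is expressed by bounding the orbit of $x$ in a
coned-off product region, in which only the domains of $\s_0$ contribute to the
distance. By uniqueness, the two formulations are equivalent. Our arguments
apply to every sufficiently large $\kappa$.
\end{remark}

\subsection{The factors}
Given $x_0,\dots,x_m\in X$, start from $x_0$ and apply (H5) to $U_1,\dots,U_m$
in turn, using $x_i$ for the domains nested in $U_i$. This produces a point
$z=\Pi(x_0,\dots,x_m)$ with
\begin{equation}\label{eq:Pi}
z_V\approx(x_i)_V\ \text{ for }V\in\s_i\ (0\le i\le m),\qquad
z_V\approx\gamma_V\ \text{ for all other }V.
\end{equation}
Fix a uniform $E'$ that is large compared with $E$ and with the errors in
\eqref{eq:Pi}. Join $x,y\in X$ by an edge when $d_V(x,y)\le E'$ for all
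$V\in\s_i$, and let $X_i=(X,d_i)$ be the set $X$ with the resulting graph
metric. The identity $X\to X_i$ is uniformly coarsely Lipschitz. If
$a\s_i=\s_j$, then $a$ is an isometry $X_i\to X_j$, so $A$ acts on
$X_0\times\dots\times X_m$.

\begin{lem}\label{lem:factors}
Each $X_i$ is an HHS with uniform parameters and index set $\s$, where $\C V$ is
unchanged for $V\in\s_i$ and is collapsed to a point otherwise. The stabiliser
of $\s_i$ acts on it by HHS automorphisms. The map
$\Pi\colon X_0\times\dots\times X_m\to X$ is an $O(1)$--equivariant uniform
quasi-isometric embedding.
\end{lem}

\begin{proof}
The projections are coarsely Lipschitz by the definition of $d_i$. Every other
axiom is unchanged or trivial, except for uniqueness and for large links at a
domain $W\notin\s_i$. Let $r(x)=\Pi(o,\dots,x,\dots,o)$, with $x$ in position
$i$. Then $d_i(x,r(x))\le1$, and $d_V(r(x),r(y))$ is within $O(1)$ of $d_V(x,y)$
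for $V\in\s_i$ and of $0$ otherwise. So these two axioms for $x,y\in X_i$ follow
from the same axioms for $r(x),r(y)\in X$. The statement about automorphisms is
immediate.

By \eqref{eq:Pi} and uniqueness, $\Pi$ is $O(1)$--equivariant and uniformly
coarsely Lipschitz. The diagonal map $X\to X_0\times\dots\times X_m$ is a
uniformly coarsely Lipschitz coarse left inverse for it.
\end{proof}

\subsection{Invariant hierarchy lines}

\begin{prop}\label{prop:line}
Let $1\le i\le m$ and $G=\Stab_A(U_i)$. Then there is an action of $G$ on $\R$
and an $O(1)$--equivariant, $O(1)$--monotone uniform quasigeodesic
$\Lambda_i\colon\R\to X_i$ such that $\pi_V\Lambda_i$ lies in a uniform
neighbourhood of $\gamma_V$ for all $V\in\s_i$, and $\pi_{U_i}\Lambda_i$ has
endpoints $p_i^\pm$.
\end{prop}

\begin{proof}
Write $U=U_i$.

\medskip\noindent\textbf{An equivariant path.}
By Lemma~\ref{lem:big} and (H2), with threshold greater than $B$, the map
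$\pi_U$ is a quasi-isometric embedding on the orbit $Go\subseteq X_i$. As $G$
has finite index in $A$, this orbit is a quasiline. Lemma~\ref{lem:average}
gives an action of $G$ on $\R$ and a coarsely equivariant quasi-isometry
$\R\to Go$. None of these constants is uniform.

Compose with the map $X_i\to J$ from Theorem~\ref{thm:HHP}. By ($*$), a bounded
perturbation of the composition is Lipschitz. After rescaling $\R$, and the
action with it, we may assume it is $1$--Lipschitz. Lemma~\ref{lem:equivariant}
replaces it by an equivariant $1$--Lipschitz map at finite distance. Composing
with a uniform quasi-inverse $J\to X_i$, we obtain an $O(1)$--equivariant
$O(1)$--path $f\colon\R\to X_i$ such that $\pi_Uf$ is a quasigeodesic with
endpoints $p_i^\pm$.

\medskip\noindent\textbf{Straightening.}
Let $D$ be a Morse constant for $\pi_Uf$, and let $V\propnest U$. The times $t$
with $d_U(f(t),\rho^V_U)\le D+20E$ lie in an interval $I_V$ whose length does
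not depend on $V$. If $s,t$ are on the same side of $I_V$, then geodesics from
$f(s)_U$ to $f(t)_U$ avoid $\neb_{10E}(\rho^V_U)$, so $f(s)_V\approx f(t)_V$ by
(H3). Hence $f$ is $O(1)$--tame, with exceptional domain $U$, and its ends
$f_V^\pm$ are uniformly close to the endpoints of $\gamma_V$. Let $\hat f$ be
the path provided by Proposition~\ref{prop:running}.

\medskip\noindent\textbf{Reparametrising.}
By Lemma~\ref{lem:monotone}, the invariant set $L=G\hat f(\R)$ is uniformly
Hausdorff close to the $O(1)$--monotone uniform quasigeodesic
$\Gamma\colon k\mapsto\hat f(t_k)$. A second use of Lemma~\ref{lem:average}
gives a new action of $G$ on $\R$ and an equivariant quasi-isometry $L\to\R$,
now with uniform constants. Let $\Lambda_i$ be a quasi-inverse taking values in
the image of $\Gamma$. It is the composition of $\Gamma$ with a uniform
quasi-isometry $\R\to\Z$, so it is $O(1)$--monotone.
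\end{proof}

\subsection{The product embedding}
Apply Proposition~\ref{prop:line} to one $U_i$ in each $A$--orbit. For each
$U_j$ in that orbit, choose $g_j\in A$ with $g_jU_i=U_j$, and put
$\Lambda_j=g_j\Lambda_i$. Let $A$ act on $\R^m$ by the induced action: if
$aU_j=U_l$, then $a$ maps the $j$th coordinate to the $l$th by the isometry
$g_l^{-1}ag_j\in\Stab_A(U_i)$. An element fixing all the $p_i^\pm$ acts as a
translation. Define
\[
\Psi\colon X_0\times\R^m\to X,\qquad
\Psi(x,s)=\Pi(x,\Lambda_1(s_1),\dots,\Lambda_m(s_m)).
\]
By Lemma~\ref{lem:factors}, $\Psi$ is an $O(1)$--equivariant uniform
quasi-isometric embedding. For $V\notin\s_0$, the projection $\pi_V\Psi$ stays
uniformly close to $\gamma_V$. Here is a non-uniform converse.

\begin{lem}\label{lem:dense}
For each $R$ there exists $R'$, depending on $A$, with the following property.
If $d_V(x,\gamma_V)\le R$ for all $V\notin\s_0$, then $d(x,\Psi(x,s))\le R'$ for
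some $s\in\R^m$.
\end{lem}

\begin{proof}
Choose $s_i$ so that $d_{U_i}(x,\Lambda_i(s_i))\le R+O(1)$. For every other
$V\notin\s_0$, we have $\diam\gamma_V\le B+O(1)$. Thus
$d_V(x,\Psi(x,s))\le R+B+O(1)$ for all $V\in\s$, and uniqueness applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-product}]
By Lemma~\ref{lem:big} and uniqueness, $A$ has bounded orbits in $X_0$. Let
$\zeta\colon Y\to X_0$ and $Z=\zeta(Y)$ be given by
Proposition~\ref{prop:bounded}, and put $\Phi(y,s)=\Psi(\zeta(y),s)$. This is an
$O(1)$--equivariant uniform quasi-isometric embedding. Monotonicity says that
$\Lambda_i(t)_V$ is a coarse centre of
$\Lambda_i(s)_V,\Lambda_i(t)_V,\Lambda_i(u)_V$ whenever $s\le t\le u$. So
\eqref{eq:Pi} and (H4) show, one domain at a time, that $\Phi$ preserves medians
up to uniform error, where $\R^m$ has the coordinatewise median.
\end{proof}

\section{Hierarchical flat torus theorem}\label{sec:main}

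We can now prove \cite[Thm.~6.1]{AH}. In our version, $C$ is Euclidean and the
constant $\lambda$ does not depend on $A$.

\begin{thm}\label{thm:main}
Let $(X,\s)$ be an HHS of complexity $\chi$, and fix $\theta\ge0$. There are
constants $p,q,r,k,\lambda$, depending only on the parameters of $X$, with the
following properties. Let $A$ be an infinite, finitely generated, virtually
abelian group of rank $n$, acting properly and hierarchically semisimply on $X$.
\begin{enumerate}
\item\label{it:rank} We have $n\le\chi$.

\item\label{it:flat} There is a proper cobounded action
$\alpha\colon A\to\Isom(\Euc^n)$ and an $A$--invariant $(p,q)$--EHQC set
$F\subseteq X$ with an equivariant $(p,p)$--quasi-isometry $F\to\Euc^n$.

\item\label{it:minset} There is an injective, uniformly coarse median space $Y$,
a Euclidean space $C$, an $A$--invariant set $\M_A\subseteq X$, and an
equivariant $(p,p)$--quasi-isometry
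\[
\Theta\colon\M_A\to Y\times C\times\Euc^n,
\]
where $A$ acts trivially on $Y\times C$ and by $\alpha$ on $\Euc^n$. The set
$\M_A$, and each of the $A$--invariant sets
$F_{(y,c)}=\Theta^{-1}(\neb_k((y,c))\times\Euc^n)$, is $(p,q)$--EHQC and an
$r$--coarsely Lipschitz retract of $X$.

\item\label{it:XA} For some finite-index free abelian subgroup $A_0\unlhd A$,
the set $\M_{A_0}$ is at finite Hausdorff distance from $X(A_0)$ and is a
$\lambda$--coarse median subalgebra.

\item\label{it:all-flats} There is a function
$\omega\colon[1,\infty)\to[0,\infty)$, depending on $A$, $\theta$ and the
parameters, such that every $A$--invariant set $K\subseteq H_\theta(X(A))$ that
is $(t,t)$--quasi-isometric to $\Euc^n$ lies in $\neb_{\omega(t)}(F_{(y,c)})$
for some $(y,c)\in Y\times C$.
\end{enumerate}
\end{thm}

\begin{proof}
We keep the notation of Section~\ref{sec:subspaces}. Let $A_0$ be the
intersection of a finite-index normal free abelian subgroup of $A$ with all
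subgroups of index at most $2\chi$. Then $A_0$ is normal of finite index. It
fixes each $p_i^\pm$, so it acts on $\R^m$ by translations.

\medskip\noindent\textbf{Linear algebra and proof of \eqref{it:rank}.}
The action of $A$ on $\R^m$ is proper, because $\Phi$ is a coarsely equivariant
quasi-isometric embedding. So the translations in $A_0$ form a lattice in an
$n$--dimensional subspace $\Euc^n\subseteq\R^m$, and $n\le m\le\chi$.

As $A_0$ is normal, the action of $A$ is a product action for the orthogonal
splitting $\R^m=\Euc^{m-n}\times\Euc^n$. The action $\alpha$ on the second
factor is proper and cobounded. The action on the first factors through the
finite group $A/A_0$, so its fixed set $C$ is a nonempty affine subspace.

\medskip\noindent\textbf{Construction of $\M_A$ and $\Theta$.}
Let $\M_A=A\cdot\Phi(Y\times C\times\Euc^n)$. In each $A$--orbit in $\M_A$,
choose a point $x=\Phi(y,c,w)$. Its stabiliser is finite and moves $w$ a
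uniformly bounded distance, so it fixes a point $\bar w\approx w$, namely the
centroid of $\Stab_A(x)w$. Put $\Theta(ax)=(y,c,\alpha(a)\bar w)$. Then $\Theta$
is well defined and equivariant, and $\Phi\Theta(x')\approx x'$ for all
$x'\in\M_A$. Thus $\Theta$ is a uniform quasi-isometry, coarsely inverse to
$\Phi$.

Choose $k$ uniform and large enough that
$\Phi(\{(y,c)\}\times\Euc^n)\subseteq F_{(y,c)}$ for all $(y,c)$. These two sets
are then uniformly Hausdorff close. The last coordinate of $\Theta$ is an
equivariant uniform quasi-isometry $F_{(y,c)}\to\Euc^n$.

\medskip\noindent\textbf{Proof of \eqref{it:flat} and \eqref{it:minset}.}
Let $y,y'\in Y$ and $s,s'\in C\times\Euc^n$. Let $\eta$ be the path from
$\zeta(y)$ to $\zeta(y')$ given by
Proposition~\ref{prop:bounded}.\eqref{it:paths}, taken constant if $y=y'$. Join
$\Phi(y,s)$ to $\Phi(y',s')$ by following $\Psi(\eta,s)$ and then the image
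under $\Phi(y',\cdot)$ of the straight segment from $s$ to $s'$. Up to uniform
error, the first part moves only in the domains of $\s_0$, and the second only
in the other domains. Each coordinate of a segment is a monotone function, so
the concatenation is an $O(1)$--monotone $O(1)$--path. It stays uniformly close
to $\M_A$, and to $F_{(y,c)}$ if $y=y'$ and $s,s'\in\{c\}\times\Euc^n$. By
Lemma~\ref{lem:monotone}, these sets are uniformly EHQC.

Each of these sets $S$ is uniformly quasi-isometric to an injective space, since
a Euclidean space of dimension at most $\chi$ is $\sqrt\chi$--bilipschitz to an
$\ell^\infty$--product of lines. Extend the quasi-isometry over $X$ using ($*$),
compose with a quasi-inverse, and redefine the result to be the identity on $S$.
This is a uniformly coarsely Lipschitz retraction $X\to S$. We have proved
\eqref{it:minset}, and \eqref{it:flat} follows by taking $F=F_{(y,c)}$.

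\medskip\noindent\textbf{Proof of \eqref{it:XA}.}
In this paragraph we run the construction for $A_0$ in place of $A$. The domains
$U_i$ and the points $p_i^\pm$ are unchanged, so $A_0$ again acts on $\R^m$ by
translations, and $C\times\Euc^n=\R^m$. Hence $\M_{A_0}$ is uniformly Hausdorff
close to $\Phi(Y\times\R^m)$, which is an $O(1)$--coarse median subalgebra by
Theorem~\ref{thm:intro-product}. This image is contained in $X(A_0)$ once
$\kappa$ exceeds a uniform bound. Conversely, let $x\in X(A_0)$. Its orbit is
uniformly bounded in $X_0$, so $x\approx\zeta(y)$ in $X_0$ for some $y$, by
Proposition~\ref{prop:bounded}.\eqref{it:fixed}. By Lemma~\ref{lem:dense}, $x$
is within a distance independent of $x$ of some $\Phi(y,s)$.

\medskip\noindent\textbf{Proof of \eqref{it:all-flats}.}
Here \emph{bounded} means bounded in terms of $t$, $\theta$, $A$ and the
parameters, independently of $K$. Fix $x\in K$.

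We first show that $A_0x$ is bounded in $X_0$. Let $a\in A_0$ and $V\in\s_0$. By
Proposition~\ref{prop:bounded}.\eqref{it:fixed}, $X(A)$ lies in a bounded
$d_0$--neighbourhood of $Z$. So every point of $\pi_V(K)$ is boundedly close to
a geodesic with endpoints in $\pi_V(Z)$. If $\pi_V(Z)$ is uniformly bounded,
this bounds $d_V(x,ax)$. Otherwise $aV=V$, by
Proposition~\ref{prop:bounded}.\eqref{it:orbit-of-V} and the choice of $A_0$.
Then $a$ moves the endpoints of such a geodesic a uniformly bounded distance, so
$d_V(x,ax)$ is bounded by hyperbolicity. Now apply uniqueness in $X_0$.

For $V\notin\s_0$, the set $\gamma_V$ is uniformly quasiconvex, so $x_V$ is
boundedly close to it. By Lemma~\ref{lem:dense}, $x$ is boundedly close to some
$\Psi(x,s)$. Hence $ax$ is boundedly close to $\Psi(ax,as)$ for all $a\in A$,
and to $\Psi(x,as)$ for all $a\in A_0$. It follows that $A_0x\subseteq K$ is
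boundedly Hausdorff close to
\[
P=\Psi(\{x\}\times(s+\Euc^n)).
\]
This gives a quasi-isometric embedding $\Euc^n\to K$ with bounded constants.
Compose it with the quasi-isometry $K\to\Euc^n$ and apply Lemma~\ref{lem:onto}:
all of $K$ lies in a bounded neighbourhood of $P$.

In particular, $\Psi(ax,as)$ is boundedly close to $P$ for every $a\in A$. So
$Ax$ is bounded in $X_0$, and $x$ is boundedly close in $X_0$ to some
$\zeta(y)$. Likewise, the $\Euc^{m-n}$--component of $s$ has a bounded
$A$--orbit, so it is boundedly close to the centroid $c\in C$ of that orbit.
Therefore $P$, and with it $K$, lies in a bounded neighbourhood of
$\Phi(\{(y,c)\}\times\Euc^n)\subseteq F_{(y,c)}$.
\end{proof}

Theorem~\ref{thm:intro} is item \eqref{it:flat} when $n\ge1$. When $n=0$, take
the orbit of a point of the set $Z$ from Proposition~\ref{prop:bounded}.

\end{document}
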